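\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CO{\mathcal{O}}
\def\CK{\mathcal{K}}
\def\Kbar{\overline{\mathcal{K}}}
\def\CP{\mathcal{P}}
\def\CX{\mathcal{X}}
\def\CY{\mathcal{Y}}
\def\CU{\mathcal{U}}
\def\CV{\mathcal{V}}
\def\CC{\mathcal{C}}
\def\FZ{\mathfrak{Z}}
\def\mm{\mathfrak{m}}
\def\GL{\mathrm{GL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Rep{\operatorname{Rep}}
\def\Spec{\operatorname{Spec}}
\def\QCoh{\operatorname{QCoh}}
\def\Wh{\operatorname{Wh}}
\def\diag{\operatorname{diag}}
\def\cInd{\operatorname{c-Ind}}
\newcommand{\ld}[1]{{}^{(#1)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{On degenerate representations of $\GL_n(F)$ and the integral Bernstein center}
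\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degenerate Whittaker models stratify the category of smooth representations of $\GL_n(F)$, for $F$ a $p$-adic field, by partitions $\lambda$ of $n$. Girsch and Helm described the strata over algebraically closed fields of characteristic zero. We describe them over every commutative ring in which $p$ is invertible: the stratum of $\lambda$ is the category of quasi-coherent sheaves on the spectrum of the integral Bernstein center of $\prod_j \GL_{\lambda_j-\lambda_{j+1}}(F)$, base changed to that ring. In particular, all four parts of their conjecture on the strata in mixed characteristic hold, for every $n$ and every prime $\ell\neq p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\QQ_p$, with residue field of order $q$, and put $G_n=\GL_n(F)$. An irreducible smooth representation $\pi$ of $G_n$ determines a partition $\lambda(\pi)$ of $n$, which measures how far $\pi$ is from being generic. Over the complex numbers it can be read off from the successive highest derivatives of $\pi$~\cite{Ze}, or from its degenerate Whittaker models or its wave front set~\cite{MW}. The first description remains available in characteristic $\ell\neq p$; see~\cite{MS}.

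Girsch and Helm~\cite{GH} use this invariant to filter the category of all smooth representations of $G_n$ over $\CO=W(k)$, where $k$ is algebraically closed of characteristic $\ell\ne p$. They show that the graded piece $\Rep(G_n)^\lambda$ is governed by the endomorphism ring $E_\lambda$ of a truncated degenerate Whittaker representation $\CP_\lambda$. Their main theorem (\cite{GH}, Theorem 5.4) computes this ring after extending scalars to an algebraically closed field of characteristic zero, where it becomes a product of rings of symmetric Laurent polynomials. They conjecture (\cite{GH}, Conjecture 5.3) that $E_\lambda$ itself is commutative, reduced and flat over $\CO$, and that it agrees generically with the image of the Bernstein center of $G_n$.

Our aim is to determine $E_\lambda$ integrally. Write $d_j=\lambda_j-\lambda_{j+1}$. The main result, Theorem~\ref{thm:main}, is an explicit isomorphism
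$$E_\lambda\;\cong\;\text{the center of the category of smooth $\CO[G_{d_1}\times G_{d_2}\times\cdots]$-modules}.$$
There is no hypothesis on $\ell$, on $\lambda$, or on the block. The conjecture follows (Corollary~\ref{cor:conj}), and by descent we obtain the same description of the strata over any commutative $\ZZ[1/p]$-algebra (Theorem~\ref{thm:global}). The group $\prod_j\GL_{d_j}$ is the reductive centralizer of a nilpotent matrix whose Jordan type is conjugate to $\lambda$. For $\lambda=(n)$ the isomorphism is a theorem of Helm~\cite{He2}, which we use.

The argument of~\cite{GH} ends by recognizing a bijection of smooth varieties as an isomorphism. Integral Bernstein centers are usually not even normal, so we proceed differently, and find generators and relations for $E_\lambda$. The proof does not use the characteristic zero theorem. In section~\ref{sec:center} we regard the spectra of the centers of all the $G_n$ as one commutative monoid, and deduce from the descent theorem of Helm and Moss~\cite{HM} that this monoid is cancellative. In section~\ref{sec:ends} we combine cancellation with the geometric lemma to show that $E_\lambda$ is a quotient of the center of $\prod_i G_{\lambda_i}$. This already gives commutativity.

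The relations come from pairs of adjacent rows of $\lambda$. We find them in section~\ref{sec:two rows} by restricting to $G_{n-1}$ and comparing the Bernstein--Zelevinsky filtrations for a mirabolic subgroup and for its transpose. The comparison rests on a Kirillov model for degenerate representations in families (Theorem~\ref{thm:kirillov}), whose proof is deferred to an appendix. In section~\ref{sec:proof} we check that there are no further relations, and section~\ref{sec:global} treats general coefficients.

Several of these steps have antecedents. Playing left derivatives against right derivatives is an idea of Chan and Savin~\cite{CS}. Theorem~\ref{thm:kirillov} extends Zelevinsky's homogeneity theorem for irreducible complex representations (\cite{Ze}, Corollary 6.8), and the existence of Kirillov models for generic families, due to Matringe and Moss~\cite{MM}. The argument of section~\ref{sec:ends} is modelled on the triangular decomposition of $q$-Schur algebras~\cite{BLM}. Rings of symmetric Laurent polynomials indexed by partitions also occur, integrally, in the cell structure of affine Hecke and Schur algebras of type $A$~\cite{KX,DY,Be}; in general these algebras describe only part of an $\ell$-block.

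One consequence concerns rectangular partitions. The ring $E_{(c,\dots,c)}$ is the center of $G_c$, so a co-Whittaker family of representations of $G_c$ over a ring $A$ determines a family $\CP_{(c,\dots,c)}\otimes_{E_{(c,\dots,c)}}A$ of type $(c,\dots,c)$ in the sense of~\cite{GH}, section 7. The introduction to~\cite{GH} asks for such a construction, with a view to the twisted doubling method. Our results concern the rings $E_\lambda$ and the quotient categories; we do not decide whether the representation $\CP_\lambda$ is itself flat over $\CO$.

\section{The integral Bernstein center}\label{sec:center}

Until section~\ref{sec:global}, a representation is a smooth module over $\CO=W(k)$, and unadorned tensor products are over $\CO$. Let $\CK$ be the fraction field of $\CO$, let $\nu=|\det|$, and let $\varpi$ be a uniformizer of $F$. For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $n$, with zero parts allowed, put $G_\alpha=\prod_j G_{\alpha_j}$.

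We normalize parabolic induction so as to avoid $\sqrt q$. The functor $i_\alpha$ twists the $j$th factor by $\nu^{-(\alpha_1+\dots+\alpha_{j-1})}$ and then applies unnormalized induction from the block upper triangular parabolic. Its left adjoint is $r_\alpha$, and we write $\sigma\times\tau$ for the induction of $\sigma\otimes\tau$. After adjoining $\sqrt q$, twisting the representations of each $G_m$ by $\nu^{m/2}$ turns these into the usual normalized functors. The geometric lemma and the Zelevinsky classification therefore keep their usual form.

Fix a nontrivial character $\psi:F\to\CO^\times$, and view it as a generic character of the upper unitriangular group $U_n$. Put $W_n=\cInd_{U_n}^{G_n}\psi$, and let $\Wh$ be the exact functor of $(U_n,\psi)$-coinvariants. We use the same notation for products of general linear groups. There is a natural isomorphism $\Wh(i_\alpha\sigma)\cong\Wh(\sigma)$. Let $\FZ_n$ and $\FZ_\alpha$ be the centers of the categories of representations of $G_n$ and $G_\alpha$. We need the following known results.

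\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{He1}, Theorems 11.8 and 12.8, Proposition 12.1.)} The primitive idempotents $e$ of $\FZ_n$ are indexed by the inertial classes of supercuspidal supports over $k$, and every representation $V$ is the direct sum of the $eV$. Each $e\FZ_n$ is reduced, flat and of finite type over $\CO$, and $e\FZ_n\otimes\Kbar$ is a finite product of centers of Bernstein blocks over $\Kbar$.
\item \textup{(\cite{He2}; see also \cite{GH}, section 2.)} The representation $eW_n$ is finitely generated and projective, $\End(eW_n)=e\FZ_n$, and $\Hom(eW_n,V)\cong\Wh(eV)$ naturally in $V$.
\item \textup{(\cite{DHKM1}, section 4.)} There is a homomorphism $\delta:\FZ_n\to\FZ_\alpha$ such that $z$ acts on $i_\alpha\sigma$ and on $r_\alpha V$ through $\delta(z)$. The ring $\delta(e)\FZ_\alpha$ is finite over $e\FZ_n$.
\item \textup{(\cite{He1}, Theorem 12.4.)} If the supports indexing $e_1\in\FZ_a$ and $e_2\in\FZ_b$ have no inertial class in common, and $e\in\FZ_{a+b}$ is indexed by their union, then $\delta$ induces an isomorphism $e\FZ_{a+b}\cong e_1\FZ_a\otimes e_2\FZ_b$.
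\end{enumerate}
\end{thm}

In particular $\Wh(W_n)=\bigoplus_e e\FZ_n$. A representation has \emph{finite Bernstein support} if it meets only finitely many blocks. The next lemma is due to Bushnell and Henniart~\cite{BH} over the complex numbers.

\begin{lemma}\label{lem:BH}
We have $r_\alpha W_n\cong W_{\alpha_1}\otimes\dots\otimes W_{\alpha_r}$.
\end{lemma}
\begin{proof}
If $\sigma=\delta(e)\sigma$, then $\Hom(r_\alpha eW_n,\sigma)\cong\Wh(i_\alpha\sigma)\cong\Wh(\sigma)$. The same functor of $\sigma$ is represented by $\delta(e)\bigotimes_jW_{\alpha_j}$. Now sum over $e$.
\end{proof}

It is convenient to use geometric language. Put
$$\CX_n=\coprod_e\Spec e\FZ_n,\qquad \CX_0=\Spec\CO,\qquad \CX_\alpha=\prod_j\CX_{\alpha_j}.$$
Then $\FZ_\alpha$ is the ring of functions on $\CX_\alpha$, and a representation of $G_\alpha$ has an underlying quasi-coherent sheaf on $\CX_\alpha$. The scheme $\CX_\alpha$ is flat over $\CO$ and has reduced generic fiber. Hence a function on it is determined by its values at $\Kbar$-points.

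The maps $\delta$ define finite morphisms $\CX_a\times\CX_b\to\CX_{a+b}$, which we write as $(x,y)\mapsto x+y$. On $\Kbar$-points this is the union of supercuspidal supports, and on connected components it is the union of inertial supports over $k$. Thus $\coprod_n\CX_n$ is a commutative monoid. Twisting by $\nu$ gives an automorphism $x\mapsto\nu x$ of this monoid. For points $y,t$ with values in an $\CO$-algebra $A$, we write $y\mid t$ if $t=x+y$ for some $A$-point $x$.

\begin{prop}\label{prop:cancel}
If $x,x'\in\CX_a(A)$ and $y\in\CX_b(A)$ satisfy $x+y=x'+y$, then $x=x'$. Consequently
$$\CX_a\times\CX_b\to\CX_{a+b}\times\CX_b,\qquad (x,y)\mapsto(x+y,y)$$
is a closed immersion, and $y\mid t$ is a closed condition on $(t,y)$.
\end{prop}
\begin{proof}
A finite monomorphism is a closed immersion, so only the first claim needs proof. We may assume that $A$ is Noetherian with connected spectrum. Comparing inertial supports shows that $x$ and $x'$ lie in the same component. If $a=1$, they are characters of $F^\times$, and we compare central characters. Suppose that $a\ge2$. After adding a further point to $y$ we may assume that $b\geq a$.

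Let $e'$ be a primitive idempotent of $\FZ_{a-1}$. For $c\ge a$ and $t\in\CX_c(A)$, put $V_t=W_c\otimes_{\FZ_c,t}A$. Moss~\cite{Mo} constructs a Rankin--Selberg factor
$$\gamma(t)=\gamma(V_t\times e'W_{a-1},X,\psi).$$
It is a unit in the localization of $(A\otimes e'\FZ_{a-1})[X^{\pm1}]$ at the Laurent polynomials whose first and last coefficients are units. It commutes with base change. At a pair $(\pi,\tau)$ of irreducible generic representations in characteristic zero, it is the classical factor $\gamma(s,\nu^{c/2}\pi\times\tau,\psi)$, with $X=q^{-s-(a-1)/2}$. By our normalization of induction, the multiplicativity theorem of~\cite{JPSS}, Theorem 3.1, gives
$$\gamma(t+t')=\gamma(t)\gamma(t')$$
at a Zariski dense set of $\Kbar$-points. The identity therefore holds for the universal $t,t'$, and hence for all $t,t'$. We conclude that $\gamma(x)=\gamma(x')$.

Let $\iota$ be the involution induced by $g\mapsto{}^tg^{-1}$. We have $(x+y)^\iota=\nu^bx^\iota+\nu^ay^\iota$, as one checks on $\Kbar$-points. The same argument thus gives $\gamma(x^\iota)=\gamma(x'^\iota)$.

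We now use the descent theorem of~\cite{HM}, section 5. Let $B'\subseteq B$ be Noetherian $\CO$-algebras with $B$ finite over $B'$, and let $t$ be a $B$-point of a component of $\CX_a$. The theorem says that $t$ is a $B'$-point if, for every $e'$, the Laurent expansions of $\gamma(t)$ in $X^{-1}$ and of $\gamma(t^\iota)$ in $X$ have coefficients in $B'\otimes e'\FZ_{a-1}$. Apply it with $B=A\times A$, with $B'$ the diagonal, and with $t=(x,x')$.
\end{proof}

\section{The categories $\Rep(G_n)^\lambda$}\label{sec:strata}

Let $V$ be a representation of $G_n$. Its left derivative $\ld{j}V$ is obtained by applying $\Wh$ to the first factor of $r_{j,n-j}V$. Its right derivative $V^{(j)}$ is obtained by applying $\Wh$ to the second factor of $r_{n-j,j}V$. Both are representations of $G_{n-j}$ with a commuting action of $\FZ_j$. For a composition $\alpha$ of $n$, put $D_\alpha V=\Wh(r_\alpha V)$. This is a quasi-coherent sheaf on $\CX_\alpha$, and if $V\neq0$ then some $D_\alpha V$ is nonzero.

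Second adjointness holds over $\ZZ[1/p]$ by~\cite{Da}. For $V$ with finite Bernstein support it gives
\begin{equation}\label{eq:adj}
\Hom(Y\times W_j,V)\cong\Hom(Y,\ld{j}V).
\end{equation}
The unit of second adjointness is the inclusion of the open orbit term in the geometric lemma. So if $f:Y\to\ld{j}V$ corresponds to a map $Y\times W_j\to V$, then the induced map on the open orbit term of $\ld{j}(Y\times W_j)$ is
\begin{equation}\label{eq:unit}
\Wh(W_j)\otimes Y\to\ld{j}V,\qquad z\otimes y\mapsto zf(y).
\end{equation}
Put $W'_\alpha=W_{\alpha_r}\times\dots\times W_{\alpha_1}$. Then $eW'_\alpha$ is a finitely generated projective representing $V\mapsto D_\alpha(eV)$. The action of $\FZ_\alpha$ on $D_\alpha$ comes from its action on $W'_\alpha$.

Write $\preceq$ for the dominance order on partitions. As in~\cite{GH}, section 5, let $\Rep(G_n)^{\preceq\lambda}$ consist of those $V$ with $D_\mu V=0$ for all partitions $\mu\not\preceq\lambda$. Let $\Rep(G_n)^\lambda$ be its Serre quotient by the objects with $D_\lambda V=0$. Let $\CP_\lambda$ be the largest quotient of $W'_\lambda$ in $\Rep(G_n)^{\preceq\lambda}$, and put $E_\lambda=\End(\CP_\lambda)$. On $\Rep(G_n)^{\preceq\lambda}$ the functor $D_\lambda(e\,\cdot)$ is represented by the finitely generated projective $e\CP_\lambda$. It therefore identifies $e\Rep(G_n)^\lambda$ with the category of right $eE_\lambda$-modules. The action of $\FZ_\lambda$ on $W'_\lambda$ gives a homomorphism $\FZ_\lambda\to E_\lambda$.

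We recall the Zelevinsky classification over $k$ or $\Kbar$~\cite{Ze,MS}. A segment $\Delta=[\rho,\nu\rho,\dots,\nu^{j-1}\rho]$, with $\rho$ a supercuspidal representation of $G_c$, has an associated irreducible representation $Z(\Delta)$. The space $D_\alpha Z(\Delta)$ vanishes unless all nonzero parts of $\alpha$ equal $c$, and
\begin{equation}\label{eq:segment}
r_{(c,\dots,c)}Z(\Delta)=\rho\otimes\nu\rho\otimes\dots\otimes\nu^{j-1}\rho.
\end{equation}
For a multisegment $\mm$, let $I(\mm)$ be the product of its $Z(\Delta)$, and let $\lambda(\mm)$ be the sum of the corresponding partitions $(c,\dots,c)$. The $I(\mm)$ form a basis of the Grothendieck group. The irreducible representation $Z(\mm)$ is the unique subquotient of $I(\mm)$ not killed by $D_{\lambda(\mm)}$.

\begin{lemma}\label{lem:derivatives}
\begin{enumerate}
\item The vanishing of $D_\alpha V$ is unaffected by permuting $\alpha$. In particular, if $V\in\Rep(G_n)^{\preceq\lambda}$ and $D_\alpha V\ne0$, then $\alpha_1+\dots+\alpha_i\le\lambda_1+\dots+\lambda_i$ for all $i$.
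\item If $V\in\Rep(G_n)^{\preceq\lambda}$ and $V'\in\Rep(G_{n'})^{\preceq\mu}$, then $V\times V'\in\Rep(G_{n+n'})^{\preceq\lambda+\mu}$. Moreover $D_{\lambda+\mu}(V\times V')$ is the direct image of $D_\lambda V\otimes D_\mu V'$ under the addition map $\CX_\lambda\times\CX_\mu\to\CX_{\lambda+\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the geometric lemma, $D_\gamma(V\times V')$ has a filtration whose graded pieces are the $D_\alpha V\otimes D_\beta V'$ with $\alpha+\beta=\gamma$, and $\FZ_\gamma$ acts on them through addition. It follows that $\dim D_\alpha I(\mm)$ is symmetric in the parts of $\alpha$. The same is then true for every representation of finite length over $k$ or $\Kbar$. Since $eW'_\alpha$ is finitely generated and projective, $D_\alpha V=0$ if and only if $D_\alpha$ kills every simple subquotient of $V$. This proves (1). For (2), apply the inequalities of (1) to the graded pieces. When $\gamma=\lambda+\mu$, they force $\alpha=\lambda$ and $\beta=\mu$.
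\end{proof}

We say that $V$ has \emph{level at most $a$} if $\ld{j}V=0$ for all $j>a$. By the lemma it is equivalent to ask that $V^{(j)}=0$ for all $j>a$. Objects of $\Rep(G_n)^{\preceq\lambda}$ have level at most $\lambda_1$.

For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, put $d_j=\lambda_j-\lambda_{j+1}$, with $\lambda_{r+1}=0$, and $d=d(\lambda)=(d_1,\dots,d_r)$. Define
$$\phi_\lambda:\CX_d\to\CX_\lambda,\qquad(s_1,\dots,s_r)\mapsto(t_1,\dots,t_r),\qquad t_i=\nu^{i-1}(s_i+s_{i+1}+\dots+s_r).$$
A multisegment $\mm$ with $\lambda(\mm)=\lambda$ defines a point $s(\mm)$ of $\CX_d$, whose $j$th coordinate is the sum of the initial terms of the segments of length $j$. Every $\Kbar$-point arises in this way from a unique $\mm$. We can now state the main result.

\begin{thm}\label{thm:main}
Let $\lambda$ be a partition of $n$, and let $d=d(\lambda)$.
\begin{enumerate}
\item The map $\phi_\lambda$ is a closed immersion. The homomorphism $\FZ_\lambda\to E_\lambda$ is surjective, and has the same kernel as $\phi_\lambda^*:\FZ_\lambda\to\FZ_d$. Thus
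$$E_\lambda\cong\FZ_d.$$
\item The functor $D_\lambda$ induces an equivalence $\Rep(G_n)^\lambda\simeq\QCoh(\CX_d)$, taking $Z(\mm)$ to the skyscraper sheaf at $s(\mm)$. The blocks of $\Rep(G_n)^\lambda$ are indexed by the inertial classes of supercuspidal multisegments $\mm$ over $k$ with $\lambda(\mm)=\lambda$.
\item Under these equivalences, parabolic induction is the direct image of the external tensor product under the addition map $\CX_{d(\lambda)}\times\CX_{d(\mu)}\to\CX_{d(\lambda+\mu)}$.
\item Let $(d_j^j)$ be the partition with $j$ parts equal to $d_j$. In $\Rep(G_n)^\lambda$ there is an $E_\lambda$-linear isomorphism
$$\CP_\lambda\cong\CP_{(d_1)}\times\CP_{(d_2^2)}\times\dots\times\CP_{(d_r^r)},$$
for any ordering of the factors.
\end{enumerate}
\end{thm}

Over $\Kbar$, the components of $\CX_d$ are indexed by inertial multisegments, and each is a product of symmetric powers of one-dimensional tori. One recovers the description in~\cite{GH}, Theorem 5.4. The next statement is Conjecture 5.3 of~\cite{GH}.

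\begin{cor}\label{cor:conj}
Let $e$ be a finite sum of primitive idempotents of $\FZ_n$, and let $eZ_\lambda$ be the image of $e\FZ_n$ in $eE_\lambda$.
\begin{enumerate}
\item The ring $eZ_\lambda$ is reduced and $\CO$-flat.
\item We have $(eZ_\lambda)_\eta=(eE_\lambda)_\eta$ for every minimal prime $\eta$ of $eZ_\lambda$.
\item The ring $eE_\lambda$ embeds in $\prod_\eta(eE_\lambda)_\eta$. It is commutative, reduced and $\CO$-flat.
\item The $\Kbar$-algebra $eE_\lambda\otimes\Kbar$ is smooth.
\end{enumerate}
\end{cor}

Both statements are proved in section~\ref{sec:proof}.

\section{The endomorphism ring $E_\lambda$}\label{sec:ends}

We first show that $\FZ_\lambda$ surjects onto $E_\lambda$, by removing one row of $\lambda$ at a time.

\begin{prop}\label{prop:generate}
Let $V$ be a representation of $G_{a+b}$ of level at most $a$, with finite Bernstein support. Let $X$ be a $G_b$-subrepresentation of $\ld{a}V$, and let $V'$ be the image of the corresponding map $X\times W_a\to V$. Then $\ld{a}V'=\FZ_aX$.
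\end{prop}
\begin{proof}
Realize $I=X\times W_a$ as the sections of an equivariant sheaf on the Grassmannian of $b$-planes $L\subseteq F^{a+b}$. Let $L_0$ be the span of the first $a$ basis vectors, and let $Q$ be its stabilizer. The exact functor $\ld{a}(-)$ makes sense on $Q$-modules. For a locally closed $Q$-stable set $\Omega$, write $I[\Omega]$ for its value on the compactly supported sections over $\Omega$.

The $Q$-orbits are the sets $\Omega_j=\{\dim(L\cap L_0)=j\}$, for $0\le j\le\min(a,b)$, and each union $\Omega_{\le j}$ is open. The geometric lemma gives, functorially in $X$,
$$I[\Omega_j]=\ld{j}X\times\ld{a-j}W_a.$$
By~\eqref{eq:unit}, the image of $I[\Omega_0]$ in $\ld{a}V$ is $\FZ_aX$. Let $T$ be the kernel of $I\to V$. It suffices to prove that $\ld{a}T\cap I[\Omega_{\le j}]$ surjects onto $I[\Omega_j]$ for every $j\ge1$.

Fix such a $j$. Put $Y=\ld{j}X$, and let $c:Y\times W_j\to X$ correspond to the identity of $Y$ under~\eqref{eq:adj}. By Lemma~\ref{lem:BH}, the unit of Frobenius reciprocity is a map
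$$u:W_{a+j}\to i_{j,a}r_{j,a}W_{a+j}\cong W_j\times W_a.$$
For $z\in\FZ_j$, put $u_z=(z\times1)\circ u$, and consider the composite
\begin{equation}\label{eq:composite}
Y\times W_{a+j}\xrightarrow{\,1\times u_z\,}I':=Y\times W_j\times W_a\xrightarrow{\,c\times1\,}I.
\end{equation}
Its image lies in $T$, by~\eqref{eq:adj} and the vanishing of $\ld{a+j}V$.

Realize $I'$ on the variety of flags $L'\subseteq L$ with $\dim L'=b-j$, and use the notation $I'[\,\cdot\,]$ as above. Put
$$\CU=\{L'\cap L_0=0\},\qquad\CV=\{L\in\Omega_j\},\qquad\Omega=\CU\cap\CV.$$
On the open set $\CU$ we have $\dim(L\cap L_0)\le j$. So $\Omega$ is closed in $\CU$ and open in $\CV$. The map $c\times1$ comes from a map of sheaves on the Grassmannian of $b$-planes. We therefore get a commutative diagram
$$
\begin{array}{ccccc}
Y\times\ld{a}W_{a+j}&\xrightarrow{\,1\times u_z\,}&I'[\CU]&\longrightarrow&I[\Omega_{\le j}]\\
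&&\downarrow&&\downarrow\\
&&I'[\Omega]&\longrightarrow&I[\Omega_j].
\end{array}
$$
Here the vertical maps restrict sections, and the top row is the restriction of the $a$th left derivative of~\eqref{eq:composite} to the open orbit term. It remains to prove two things: the bottom map is surjective, and the images of $Y\times\ld{a}W_{a+j}$, as $z$ varies, span $I'[\Omega]$.

For the first, view $I'$ as $(Y\times W_j)\times W_a$. Then $I'[\CV]=\ld{j}(Y\times W_j)\times\ld{a-j}W_a$. The condition defining $\Omega$ inside $\CV$ is that $L'$ be complementary to $L\cap L_0$ in $L$. Hence $I'[\Omega]$ is obtained by replacing $\ld{j}(Y\times W_j)$ with its open orbit term. By~\eqref{eq:unit} this term surjects onto $\ld{j}X=Y$.

For the second, view $I'$ as $Y\times(W_j\times W_a)$. Then $I'[\CU]=Y\times\ld{a}(W_j\times W_a)$. The condition defining $\Omega$ inside $\CU$ is that $L/L'$ lie in $(L_0+L')/L'$. Hence $I'[\Omega]=Y\times C$, where $C$ is the closed orbit quotient of $\ld{a}(W_j\times W_a)$.

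The map $u$ sends $w$ to the function $g\mapsto\overline{gw}$, and passing to the closed orbit restricts this function to $G_a$. Thus, under the isomorphism $r_{a,j}W_{a+j}\cong W_a\otimes W_j$, the map from $r_{a,j}W_{a+j}$ to the closed orbit quotient of $r_{a,j}(W_j\times W_a)$ is the unit
$$W_a\otimes W_j\to(i_{j,a-j}r_{j,a-j}W_a)\otimes W_j.$$
Apply $\Wh=\bigoplus_e\Hom(eW_a,-)$ to the first factor, and use Frobenius reciprocity and Lemma~\ref{lem:BH}. The map $\ld{a}W_{a+j}\to C$ induced by $u_z$ becomes the tensor product with $W_j$ of
$$\bigoplus_e e\FZ_a\to\bigoplus_e\delta(e)\FZ_{(j,a-j)},\qquad z'\mapsto(z\otimes1)\delta(z').$$
By Proposition~\ref{prop:cancel}, the elements $(z\otimes1)\delta(z')$ span the target. The images of the $u_z$ therefore span $C$, as required.
\end{proof}

\begin{cor}\label{cor:surjective}
The homomorphism $\FZ_\lambda\to E_\lambda$ is surjective. In particular $E_\lambda$ is commutative.
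\end{cor}
\begin{proof}
Let $V\in\Rep(G_n)^{\preceq\lambda}$ have finite Bernstein support, and let $f\in\Hom(W'_\lambda,V)=D_\lambda V$. We claim that $D_\lambda(\operatorname{im}f)=\FZ_\lambda f$. Applying this to the projections $W'_\lambda\to e\CP_\lambda$ proves the corollary.

We argue by induction on the number of parts, the empty partition being trivial. Write $\lambda=(a,\lambda^-)$. Then $\ld{a}V$ lies in $\Rep(G_{n-a})^{\preceq\lambda^-}$, by Lemma~\ref{lem:derivatives}(1). Let $X$ be the image of the map $W'_{\lambda^-}\to\ld{a}V$ corresponding to $f$. The image of $f$ is the image of $X\times W_a\to V$. Proposition~\ref{prop:generate} and the inductive hypothesis now give
$$D_\lambda(\operatorname{im}f)=D_{\lambda^-}(\FZ_aX)=\FZ_a\,D_{\lambda^-}X=\FZ_\lambda f.$$
This proves the claim.
\end{proof}

Thus $E_\lambda$ is the ring of functions on a closed subscheme $\CY_\lambda\subseteq\CX_\lambda$. For every $V\in\Rep(G_n)^{\preceq\lambda}$, the ideal of $\CY_\lambda$ kills $D_\lambda V$.

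\section{The two-row case}\label{sec:two rows}

Let $n\ge2$. Let $P\subseteq G_n$ be the group of matrices with last row $(0,\dots,0,1)$, and let $P^t$ be its transpose. These two groups generate $G_n$, and their intersection $H$ is a copy of $G_{n-1}$. Right derivatives are defined for $P$-modules. Left derivatives are defined for modules over the stabilizer of the first basis vector. We identify $P^t$ with that stabilizer by the permutation matrix conjugating $\diag(g,1)$ to $\diag(1,g)$.

The Bernstein--Zelevinsky filtration (\cite{BZ}, section 3; \cite{EH}, section 3.1, for coefficients in $\CO$) gives functorial filtrations on the restrictions to $H$ of a $P$-module $\tau$ and of a $P^t$-module $\tau'$; compare~\cite{CS}, section 3. In our normalization their graded pieces are, respectively,
\begin{equation}\label{eq:BZ}
\tau^{(j)}\times W_{j-1}\qquad\text{and}\qquad W_{j-1}\times\nu^{-1}\,\ld{j}\tau'\qquad(1\le j\le n).
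\end{equation}

\begin{thm}\label{thm:kirillov}
Let $V$ be a representation of $G_n$ of level at most $a$, where $1\le a\le n$. Let $S$ be the largest $P$-submodule of $V$ with $S^{(a)}=0$, and let $S'$ be the largest $P^t$-submodule with $\ld{a}S'=0$. Then $S=S'$. In particular this submodule is stable under $G_n$.
\end{thm}

The proof is given in the appendix. The theorem yields the relations we need.

\begin{prop}\label{prop:two rows}
Let $\lambda=(a,b)$ with $a\ge b\ge1$. Then $\CY_\lambda$ is contained in the closed subscheme of $\CX_a\times\CX_b$ defined by $\nu^{-1}t_2\mid t_1$.
\end{prop}
\begin{proof}
Let $\Spec A$ be a connected component of $\CY_\lambda$, with tautological point $(t_1,t_2)$, and put $y=\nu^{-1}t_2$. Take the corresponding summand of $\CP_\lambda$, and let $V$ be its quotient by the submodule $S=S'$ of Theorem~\ref{thm:kirillov}. Then $V$ is an $A[G_n]$-module, it is a quotient of $W_b\times W_a$, and $D_\lambda V=A$. It has no nonzero $P^t$-submodule with vanishing $a$th left derivative.

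We first check that $\FZ_b$ acts on $\ld{a}V$ through $t_2:\FZ_b\to A$. By Proposition~\ref{prop:generate} we have $\ld{a}V=\FZ_aX$, where $X$ is the image of a map $W_b\to\ld{a}V$. For $z\in\FZ_b$, the endomorphism $z-t_2(z)$ kills $\Hom(W_b,\ld{a}V)=D_\lambda V$. So it kills $X$, and hence $\FZ_aX$.

Let $v\mapsto\bar v$ be the projection $V\to\ld{a}V$, and identify $H$ with $\diag(1,G_{n-1})$ as above. Sending $v$ to the function $h\mapsto\overline{hv}$ defines an $A[H]$-linear map
$$V|_H\to i_{a-1,b}\,\mathcal F,$$
where $\mathcal F$ is the smooth representation of $G_{a-1}\times G_b$ on Whittaker functions on $G_{a-1}$ with values in $\nu^{-1}\,\ld{a}V$. The kernel is a $P^t$-submodule with zero image in $\ld{a}V$. By exactness its $a$th left derivative vanishes, so the kernel is zero.

Now $\FZ_b$ acts on $\mathcal F$ through $y$, and $\FZ_{n-1}$ acts on $i_{a-1,b}\mathcal F$ through $\delta$. Therefore $V|_H$, as a sheaf on $\CX_{n-1}\times\Spec A$, is killed by the ideal of the closed subscheme $\{t: y\mid t\}$.

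On the other hand, the first filtration in~\eqref{eq:BZ} shows that $V^{(b)}\times W_{b-1}$ is a subquotient of $V|_H$. We have
$$\Wh(V^{(b)}\times W_{b-1})=D_\lambda V\otimes\Wh(W_{b-1})=A\otimes\Wh(W_{b-1}).$$
This is the direct image of the structure sheaf of $\CX_{b-1}\times\Spec A$ under $u\mapsto t_1+u$. It follows that
$$y\mid t_1+u\qquad\text{for every }u\in\CX_{b-1}(A).$$

It remains to remove $u$. Since $\CO$ contains the $p$-power roots of unity, there is a character $\chi:F^\times\to\CO^\times$ whose reduction is inertially distinct from every member of the supports indexing the components of $t_1$ and $y$. Let $u$ be the sum of $b-1$ copies of $\chi$, and write $t_1+u=x+y$. The inertial support of $x$ then contains $\chi$ exactly $b-1$ times. By Theorem~\ref{thm:known}(4) we can write $x=s+u'$, where $u'$ lies in the component of $u$ and the support of $s\in\CX_{a-b}(A)$ does not contain $\chi$. So $t_1+u=(s+y)+u'$, and a second application of Theorem~\ref{thm:known}(4) gives $t_1=s+y$.
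\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\CY'_\lambda\subseteq\CX_\lambda$ be the closed subscheme defined by the conditions
$$\nu^{-1}t_{i+1}\mid t_i\qquad(1\le i<r).$$
By Proposition~\ref{prop:cancel}, for any point $t$ of $\CY'_\lambda$ the equations $t_r=\nu^{r-1}s_r$ and $t_i=\nu^{i-1}s_i+\nu^{-1}t_{i+1}$ have a unique solution $s$. Hence $\phi_\lambda$ is an isomorphism of $\CX_d$ onto $\CY'_\lambda$. In view of Corollary~\ref{cor:surjective}, part (1) of the theorem reduces to the following statement.

\begin{prop}
We have $\CY_\lambda=\CY'_\lambda$.
\end{prop}
\begin{proof}
Fix $i<r$, and let $\alpha$ be obtained from $\lambda$ by merging the parts $\lambda_i$ and $\lambda_{i+1}$. Apply $\Wh$ to every factor of $r_\alpha\CP_\lambda$ except the $i$th. This gives a representation $V_i$ of $G_{\lambda_i+\lambda_{i+1}}$. If $D_\beta V_i\neq0$, then $\beta_1\le\lambda_i$ by Lemma~\ref{lem:derivatives}(1). So $V_i$ lies in $\Rep(G_{\lambda_i+\lambda_{i+1}})^{\preceq(\lambda_i,\lambda_{i+1})}$. By Proposition~\ref{prop:two rows}, the ideal defining $\nu^{-1}t_{i+1}\mid t_i$ kills
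$$D_{(\lambda_i,\lambda_{i+1})}V_i=D_\lambda\CP_\lambda=\bigoplus_e eE_\lambda.$$
Thus $\CY_\lambda\subseteq\CY'_\lambda$.

Conversely, let $\mm$ be a multisegment with $\lambda(\mm)=\lambda$. By~\eqref{eq:segment} and Lemma~\ref{lem:derivatives}(2), the representation $I(\mm)$ lies in $\Rep(G_n)^{\preceq\lambda}$, and $D_\lambda I(\mm)$ is a line on which $\FZ_\lambda$ acts through $\phi_\lambda(s(\mm))$. Taking $\mm$ over $\Kbar$, we see that the ideal of $\CY_\lambda$ vanishes at every $\Kbar$-point of $\CY'_\lambda\cong\CX_d$. Functions on $\CX_d$ are determined by their values at such points, so $\CY'_\lambda\subseteq\CY_\lambda$.
\end{proof}

The equivalence in part (2) follows from part (1), and we have just computed $D_\lambda Z(\mm)=D_\lambda I(\mm)$. The blocks correspond to the connected components of $\CX_d$. These are tuples of inertial supercuspidal supports over $k$, and we regard the $j$th support as listing the initial terms of the segments of length $j$.

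Part (3) follows from Lemma~\ref{lem:derivatives}(2), because $\phi_{\lambda+\mu}(s+s')=\phi_\lambda(s)+\phi_\mu(s')$. For part (4), note that $\lambda=\sum_j(d_j^j)$, and that the corresponding addition map $\prod_j\CX_{d_j}\to\CX_d$ is the identity. By part (3), both sides of the asserted isomorphism correspond to the structure sheaf of $\CX_d$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Theorem~\ref{thm:main}, $\Spec eE_\lambda$ is a finite union of components of $\CX_d$. So $eE_\lambda$ is commutative, reduced and flat over $\CO$, and so is its subring $eZ_\lambda$. Over $\Kbar$ each component is a product of symmetric powers of one-dimensional tori, and is therefore smooth. This proves (1), (4) and the second sentence of (3).

The map $f:\Spec eE_\lambda\to\Spec eZ_\lambda$ is finite and surjective. On $\Kbar$-points it sends a multisegment to its supercuspidal support. Call $\mm$ \emph{general} if its segments lie on pairwise distinct lines $\{\nu^i\rho:i\in\ZZ\}$. Since the segments can be twisted independently by unramified characters, general points are Zariski dense. If $\mm$ is general and $\mm'\ne\mm$ has the same support, then $\mm'$ is obtained by cutting segments of $\mm$ into pieces, so $\lambda(\mm')_1>\lambda(\mm)_1$. Thus a general $\Kbar$-point is the only point of its fiber.

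If $C\neq C'$ are irreducible components of $\Spec eE_\lambda$, then a general point of $C\setminus C'$ shows that $f(C)\not\subseteq f(C')$. It follows that $f$ induces a bijection on irreducible components. Hence, for each minimal prime $\eta$, the ring $(eE_\lambda)_\eta$ is the function field of the component $C$ above $\eta$. This gives the embedding in (3). Finally, the function fields have characteristic zero, so the degree of $C\to f(C)$ is the number of points in a geometric fiber over some dense open set. Looking at a general point shows that the degree is one. This proves (2).
\end{proof}

\section{Arbitrary coefficient rings}\label{sec:global}

We now replace $\CO$ by $\ZZ[1/p]$, and blocks by the summands given by depth (\cite{Da}, appendix). Let $\epsilon$ denote the central idempotent that cuts out a bounded range of depths. It is compatible with parabolic induction.

The representation $W_n$ is defined over $R_0=\ZZ[1/p,\mu_{p^\infty}]$, and $\epsilon W_n$ is finitely generated and projective over this ring (\cite{DHKM2}, section 5). It descends to $\ZZ[1/p]$. Indeed, if $\sigma_c$ is the automorphism of $R_0$ attached to $c\in\ZZ_p^\times$, the formula
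$$(c\cdot f)(g)=\sigma_c\bigl(f(\diag(c^{n-1},\dots,c,1)^{-1}g)\bigr)$$
defines a smooth semilinear action of $\ZZ_p^\times$ on $W_n$ that commutes with $G_n$. Finite generation and projectivity descend along the faithfully flat map $\ZZ[1/p]\to R_0$. By second adjointness, the $\epsilon W'_\mu$ are then finitely generated projectives over $\ZZ[1/p]$.

For a commutative $\ZZ[1/p]$-algebra $R$, define $D_\mu$, $\Rep_R(G_n)^\lambda$, $\CP_{\lambda,R}$ and $E_{\lambda,R}$ as before, using the projectives $\epsilon W'_\mu\otimes R$. The functor $\Hom(\epsilon W'_\mu,-)$ commutes with extension of scalars. Hence so does the formation of $\epsilon\CP_{\lambda,R}$ and of $\epsilon E_{\lambda,R}$.

In this section $\FZ_\alpha$ denotes the center over $\ZZ[1/p]$, and $\CX_\alpha$ is the disjoint union of the spectra of its depth factors. The ring $\epsilon\FZ_n$ is the endomorphism ring of the finitely generated $G_n\times G_n$-module $\epsilon C_c^\infty(G_n)$. This module is finitely presented, by the Noetherian property proved in~\cite{Da}, so $\epsilon\FZ_n$ commutes with flat base change. The maps $\delta$ are defined over $\ZZ[1/p]$ (\cite{DHKM1}, section 4), and hence so is $\phi_\lambda$.

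\begin{thm}\label{thm:global}
Let $R$ be any commutative ring in which $p$ is invertible. For every $\epsilon$ we have $\epsilon E_{\lambda,R}\cong\epsilon\FZ_{d(\lambda)}\otimes_{\ZZ[1/p]}R$, and $D_\lambda$ induces an equivalence
$$\Rep_R(G_n)^\lambda\simeq\QCoh\bigl(\CX_{d(\lambda)}\times_{\ZZ[1/p]}\Spec R\bigr).$$
\end{thm}
\begin{proof}
Consider the two homomorphisms $\epsilon\FZ_\lambda\to\epsilon E_{\lambda,\ZZ[1/p]}$ and $\phi_\lambda^*:\epsilon\FZ_\lambda\to\epsilon\FZ_{d(\lambda)}$. By Theorem~\ref{thm:main}, after base change to any $W(\overline{\mathbb F}_\ell)$ with $\ell\ne p$ they are surjective and have the same kernel. These rings form a faithfully flat family over $\ZZ[1/p]$, so the same is true before base change. Now extend scalars to $R$. The equivalence follows, as in section~\ref{sec:strata}, because $\epsilon\CP_{\lambda,R}$ is a finitely generated projective object of $\Rep_R(G_n)^{\preceq\lambda}$ representing $D_\lambda(\epsilon\,\cdot)$.
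\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:kirillov}}

We return to coefficients in $\CO$. The idea is that $S'$ is torsion for a suitable action of the center of $G_{a-1}$, while a Kirillov model behaves like a space of Laurent series and has no such torsion. Laurent polynomials with a unit extreme coefficient are used in a similar way in~\cite{Mo}.

\subsection{Gradings on the center}

Grade the Hecke algebra of $G_m$ by giving degree $i$ to the functions supported on $\{|\det|=q^i\}$. Let $e'$ be a primitive idempotent of $\FZ_m$. For a small enough compact open pro-$p$ subgroup $J$, the ring $e'\FZ_m$ is a direct factor of the center of the Hecke algebra of level $J$. Central idempotents in a $\ZZ$-graded ring have degree zero, so $e'\FZ_m$ inherits a grading. It corresponds to the action of unramified twists on $\CX_m$. Twisting commutes with addition, so the maps $\delta$ preserve total degree.

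Let $A$ be a commutative $\CO$-algebra and $M$ an $A$-module. Let $\CC(M)$ be the space of functions $G_m\to M$ that are right invariant under some open subgroup and vanish when $|\det g|$ is large. It is a smooth $A[G_m]$-module under right translation.

\begin{lemma}\label{lem:torsion}
Let $m=m_1+m_2$ with $m_2\geq1$. Let $\sigma$ be a smooth $A[G_{m_1}\times G_{m_2}]$-module on which the scalar matrix $\varpi\in G_{m_2}$ satisfies a monic polynomial over $A$. Then every $A[G_m]$-linear map $i_{m_1,m_2}\sigma\to\CC(M)$ is zero.
\end{lemma}
\begin{proof}
Fix $e'$, and give $B=A\otimes e'\FZ_m$ the grading with $A$ in degree zero. Every element $f$ of $1+B_{>0}$ acts injectively on $e'\CC(M)$. Indeed, given a nonzero $\varphi\in e'\CC(M)$, choose $g$ in its support with $|\det g|$ maximal. Then $(f\varphi)(g)=\varphi(g)\ne0$. It therefore suffices to find such an $f$ that kills $e'i_{m_1,m_2}\sigma$.

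Let $\zeta\in\delta(e')\FZ_{(m_1,m_2)}$ be the action of $\varpi^{-1}\in G_{m_2}$. It is homogeneous of degree $m_2>0$, and it is integral over $e'\FZ_m$ by Theorem~\ref{thm:known}(3). Taking a homogeneous component of an integral equation, we find that $\zeta$ is a root of a polynomial
$$\Phi(x)=x^N+c_1x^{N-1}+\dots+c_N,\qquad c_i\in B_{>0}.$$
By hypothesis there is also $\Theta\in A[x]$ with $\Theta(0)=1$ such that $\Theta(\zeta)$ kills $\delta(e')\sigma$.

Let $f\in B_{\ge0}$ be the norm of $\Theta(x)$ from the finite free algebra $B_{\ge0}[x]/(\Phi)$. Modulo $B_{>0}$ the element $x$ is nilpotent, so $f\in1+B_{>0}$. By the Cayley--Hamilton theorem, $f$ is a multiple of $\Theta(x)$ in this algebra. Hence $\delta(f)$ is a multiple of $\Theta(\zeta)$, and $f$ kills $e'i_{m_1,m_2}\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kirillov}}

The derivatives of $S$ and $S'$ of order greater than $a$ vanish, because those of $V$ do. If $a=1$, then $S=S'=0$ by~\eqref{eq:BZ}, so assume that $a\ge2$. The automorphism $g\mapsto{}^tg^{-1}$ exchanges $P$ with $P^t$ and, up to conjugation and twist, left derivatives with right derivatives. It is therefore enough to prove that $S'\subseteq S$. We may assume that $V=eV$ for a primitive idempotent $e$. Put $A=e\FZ_n$, so that $V$, $S$ and $S'$ are $A$-modules.

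Put $m=a-1$, and embed $G_m$ in $H$ by $g\mapsto\diag(1_{n-a},g,1)$. Let $\operatorname{pr}:V\to V^{(a)}$ be the projection, and define
$$\Lambda(v)(g)=\operatorname{pr}(gv)\qquad(v\in V,\ g\in G_m).$$
Write $g=u\diag(y_1,\dots,y_m)\kappa$, with $u\in U_m$ and $\kappa$ in the standard maximal compact subgroup. The vectors $\kappa v$ are all fixed by one open subgroup of $G_n$. Moving the last $m$ simple root subgroups past the diagonal matrix, and using that $\psi(x)-1$ is zero or a unit, we see that $\Lambda(v)(g)=0$ unless
$$|y_1/y_2|,\ \dots,\ |y_{m-1}/y_m|,\ |y_m|$$
are bounded by a constant depending only on $v$. So $\Lambda(v)\in\CC(V^{(a)})$. The map $\Lambda$ is $A[G_m]$-linear, and it factors through $r_{n-a,m}(V|_H)$, up to a twist by a power of $\nu$.

We claim that $\Lambda(S')=0$. By~\eqref{eq:BZ}, the $A[H]$-module $S'$ has a finite filtration with graded pieces $W_{j-1}\times\nu^{-1}\,\ld{j}S'$, for $j<a$. Apply $r_{n-a,m}$ and the geometric lemma. We obtain a finite filtration of $r_{n-a,m}S'$ whose graded pieces, as $A[G_m]$-modules, have the form $i_{m_1,m_2}\sigma$. In each piece, $G_{m_2}$ acts on $\sigma$, up to a twist, through its action on $r_{c,m_2}(\ld{j}S')$, where
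$$c+m_2=n-j\qquad\text{and}\qquad c\le n-a.$$
In particular $m_2\ge a-j\ge1$.

The module $r_{c,m_2}(\ld{j}S')$ is a subquotient of $r_{j,c,m_2}V$. On the latter, $\varpi\in G_{m_2}$ acts through an element of $\delta(e)\FZ_{(j,c,m_2)}$, and this ring is finite over $A$. So $\varpi$ satisfies a monic polynomial over $A$, and this property survives twisting by powers of $\nu$. Lemma~\ref{lem:torsion} applies to every graded piece, and the claim follows.

Evaluating at $g=1$ gives $\operatorname{pr}(S')=0$. Since $S'$ is stable under $H$, the $P$-module it generates is spanned by the vectors $uv$, with $v\in S'$ and $u$ in the unipotent radical of $P$. As $\operatorname{pr}(uv)=\psi(u)\operatorname{pr}(v)=0$, this $P$-module has zero image in $V^{(a)}$. By exactness its $a$th right derivative vanishes, so it is contained in $S$. Thus $S'\subseteq S$. \hfill$\Box$

\begin{thebibliography}{DHKM2}

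\bibitem[BLM]{BLM}
A. Beilinson, G. Lusztig, and R. MacPherson, {\em A geometric setting for the quantum deformation of $\GL_n$,} Duke Math. J. {\bf 61} (1990), 655--677.

\bibitem[BZ]{BZ}
J. Bernstein and A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups. I,} Ann. Sci. {\'E}c. Norm. Sup{\'e}r. (4) {\bf 10} (1977), 441--472.

\bibitem[Be]{Be}
R. Berry, {\em Affine Hecke and Schur algebras of type A without a square root of $q$,} arXiv:2601.04008.

\bibitem[BH]{BH}
C. Bushnell and G. Henniart, {\em Generalized Whittaker models and the Bernstein center,} Amer. J. Math. {\bf 125} (2003), 513--547.

\bibitem[CS]{CS}
K. Y. Chan and G. Savin, {\em A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$,} Duke Math. J. {\bf 170} (2021), 2237--2261.

\bibitem[Da]{Da}
J.-F. Dat, {\em Finitude pour les repr{\'e}sentations lisses de groupes $p$-adiques,} J. Inst. Math. Jussieu {\bf 8} (2009), 261--333.

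\bibitem[DHKM1]{DHKM1}
J.-F. Dat, D. Helm, R. Kurinczuk, and G. Moss, {\em Finiteness for Hecke algebras of $p$-adic groups,} J. Amer. Math. Soc. {\bf 37} (2024), 929--949.

\bibitem[DHKM2]{DHKM2}
J.-F. Dat, D. Helm, R. Kurinczuk, and G. Moss, {\em Local Langlands in families: the banal case,} arXiv:2406.09283.

\bibitem[DY]{DY}
B. Deng and G. Yang, {\em Affine quasi-heredity of affine Schur algebras,} arXiv:1408.2312.

\bibitem[EH]{EH}
M. Emerton and D. Helm, {\em The local Langlands correspondence for $\GL_n$ in families,} Ann. Sci. {\'E}c. Norm. Sup{\'e}r. (4) {\bf 47} (2014), 655--722.

\bibitem[GH]{GH}
J. Girsch and D. Helm, {\em On families of degenerate representations of $\GL_n(F)$,} arXiv:2504.02098.

\bibitem[He1]{He1}
D. Helm, {\em The Bernstein center of the category of smooth $W(k)[\GL_n(F)]$-modules,} Forum Math. Sigma {\bf 4} (2016), e11.

\bibitem[He2]{He2}
D. Helm, {\em Whittaker models and the integral Bernstein center for $\GL_n$,} Duke Math. J. {\bf 165} (2016), 1597--1628.

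\bibitem[HM]{HM}
D. Helm and G. Moss, {\em Converse theorems and the local Langlands correspondence in families,} Invent. Math. {\bf 214} (2018), 999--1022.

\bibitem[JPSS]{JPSS}
H. Jacquet, I. Piatetski-Shapiro, and J. Shalika, {\em Rankin--Selberg convolutions,} Amer. J. Math. {\bf 105} (1983), 367--464.

\bibitem[KX]{KX}
S. Koenig and C. Xi, {\em Affine cellular algebras,} Adv. Math. {\bf 229} (2012), 139--182.

\bibitem[MM]{MM}
N. Matringe and G. Moss, {\em The Kirillov model in families,} arXiv:2005.13484.

\bibitem[MS]{MS}
A. M{\'i}nguez and V. S{\'e}cherre, {\em Repr{\'e}sentations lisses modulo $\ell$ de $\GL_m(D)$,} Duke Math. J. {\bf 163} (2014), 795--887.

\bibitem[MW]{MW}
C. M{\oe}glin and J.-L. Waldspurger, {\em Mod{\`e}les de Whittaker d{\'e}g{\'e}n{\'e}r{\'e}s pour des groupes $p$-adiques,} Math. Z. {\bf 196} (1987), 427--452.

\bibitem[Mo]{Mo}
G. Moss, {\em Gamma factors of pairs and a local converse theorem in families,} Int. Math. Res. Not. (2016), no. 16, 4903--4936.

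\bibitem[Ze]{Ze}
A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$,} Ann. Sci. {\'E}c. Norm. Sup{\'e}r. (4) {\bf 13} (1980), 165--210.

\end{thebibliography}
\end{document}
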